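\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amsfonts,tikz}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OPT}{\mathit{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple Pseudo-Polynomial-Time $(4/3+\eps)$-Approximation\\ for Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{strip packing} problem, axis-parallel rectangles must be placed without overlap in a strip of given width, using as little height as possible. G\'alvez, Grandoni, Ingala and Khan [FSTTCS16] gave a $(\frac43+\eps)$-approximation in pseudo-polynomial time (PPT), with and without $90^\circ$ rotations. Their proof, like all proofs of a ratio below $\frac32$ that we know, has to reorder rows of tall rectangles that obstruct one another.

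We give a short, self-contained proof of their theorem that avoids this task. Every rectangle starting above the lowest third of an optimal packing is lifted by one third of its height. The tall rectangles then form two rows on opposite sides of a horizontal line, apart from those that belong to both rows, and it suffices to sort the columns on each side. The same lift opens the space for the few rectangles that the sorting breaks. The proof covers the case with rotations as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{strip packing} consists of a width $W\in\mathbb{N}$ and rectangles $\R=\{R_1,\dots,R_n\}$, where $R_i$ has positive integer width $w_i\le W$ and height $h_i$. A \emph{packing} translates the rectangles into $[0,W]\times[0,\infty)$ so that their interiors are disjoint. Its \emph{height} is the largest $y$-coordinate it uses, and $\OPT$ denotes the least possible height. In the variant \emph{with rotations}, any rectangle may first be turned by $90^\circ$.

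The study of approximation algorithms for this problem goes back to Baker, Coffman and Rivest~\cite{BCR80}. Schiermeyer~\cite{S94} and Steinberg~\cite{S97} reached ratio $2$, and Harren et al.~\cite{HJPS14} reached $\frac53+\eps$. A polynomial-time ratio below $\frac32$ would solve the \emph{partition} problem.

This obstacle disappears in pseudo-polynomial time (PPT), that is, time polynomial in $n$ and in the largest side length $N$ of a rectangle. Here Jansen and Th\"ole~\cite{JT10} obtained ratio $\frac32+\eps$, and Nadiradze and Wiese~\cite{NW16} obtained $\frac75+\eps$. G\'alvez, Grandoni, Ingala and Khan~\cite{GGIK16} improved this to $\frac43+\eps$, with and without rotations. Jansen and Rau independently proved the same bound without rotations~\cite{JR17}, and later achieved $\frac54+\eps$ for both variants by a more involved argument~\cite{JR19}.

\subsection{Our contribution and techniques}

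We give a simpler proof of the theorem of~\cite{GGIK16}, including the case with rotations. No earlier result is used as a black box.

Let us recall how the proofs in~\cite{GGIK16,JR17} proceed. Following~\cite{NW16}, they partition a rounded optimal packing into boxes. In each box the tall rectangles are pushed to the floor or the ceiling, and the slices around them are merged into pseudo rectangles. The floor row and the ceiling row must then be reordered. This is the hard step, since the two rows interlock and the rectangles sticking out of the box cannot move. The slices between the rows are evicted. Finally, an averaging argument returns some of them, which frees room for other leftovers.

Our proof spends the extra height $\frac13\OPT$ at the start. We lift by this amount every rectangle whose bottom is at height at least $\frac13\OPT$ (see Figure~\ref{fig:lift}). This has two effects.
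\begin{itemize}
\item The two rows no longer interlock. On each side of the line $y=\frac23\OPT$, a column meets at most one tall rectangle, so we can sort the columns of each side by their content.
\item Every column has a gap of height $\frac13\OPT$. If both sides list the most frequent kind of column at about the same place, these gaps merge into an empty box for the leftovers.
\end{itemize}
The outcome is Lemma~\ref{lem:repack}, an exact statement that does not involve $\eps$. It replaces the box partition, the pseudo rectangles, the reordering of interlocking rows and the return of evicted slices. It also needs no class of rectangles of medium width, so we classify the input by height alone.

The remaining ingredients are known, and we include their short proofs. Rounding heights by stretching the packing is taken from~\cite{NW16,JR17}. Low rectangles are handled by linear grouping, as in Kenyon and R\'emila~\cite{KR00}, and by Next-Fit-Decreasing-Height~\cite{CGJT80}. The algorithm, which enumerates containers and fills them by dynamic programming, is that of~\cite{GGIK16}, with area containers as in~\cite{GGHIKW21}. Choosing a size threshold through the divergence of the harmonic series is a device from scheduling; see, e.g., Chen and Miranda~\cite{CM01}.

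\subsection{Related work}

Moving part of a packing upwards to gain room is not a new idea. Jansen and Rau~\cite{JR19} shift rectangles by about $\frac14\OPT$ before reordering three rows of tall rectangles. Khan et al.~\cite{KLMSW22} shift by $\frac12\OPT$ to create an empty box in a guillotine packing. The situation with one tall rectangle per column underlies the ratio $\frac32+\eps$ of~\cite{JT10}. What we add is that a single shift by one third reduces the whole problem to two copies of that situation, and that the two copies are easy to align.

On the negative side, Adamaszek et al.~\cite{AKPP17} ruled out a PPT approximation scheme, and Henning et al.~\cite{HJRS20} ruled out every PPT ratio below $\frac54$, unless P${}={}$NP. Thus the ratio of~\cite{JR19} is essentially tight. Asymptotic approximation schemes are given in~\cite{KR00,JS09}.

\subsection{Organization of the paper}

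Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:repack} proves the repacking lemma, which is the new part of the proof. Section~\ref{sec:structure} deduces that a good packing with few containers exists. Sections~\ref{sec:algo} and~\ref{sec:rot} compute one, without and with rotations, and Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries and notations}\label{sec:prelim}

We assume that $1/\eps$ is an integer and that $\eps\le 1/10$. We use the constants
\[
Q=(1+\eps^{-2})^{1/\eps},\qquad \beta=\eps^2/Q,\qquad D=\eps^{-1}(\eps\beta)^{-1/\eps}.
\]
Note that $Q$, $1/\beta$ and $D$ are integers.

Since side lengths are integers, rounding all coordinates of a packing down keeps it feasible. Hence packings may be taken integral, and multiplying all lengths of the instance by $D$ multiplies $\OPT$ by $D$. We do so, and assume from now on that $D$ divides $\OPT$.

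A \emph{box} of size $a\times b$ is an axis-parallel rectangular region with integer corners, of width $a$ and height $b$. A line \emph{crosses} a rectangle if it meets its interior.

\subsection{Classification of rectangles}

Given a length $u$, we call $R_i$ \emph{high} if $h_i>u/\eps$, \emph{low} if $h_i\le\beta u$, and \emph{medium} otherwise.

\begin{lemma}\label{lem:medium}
There is a value $u$ with $\OPT/D\le u\le\eps^2\OPT$ such that $\beta u$, $\eps u$ and $u$ are integers and the medium rectangles have total area at most $\eps W\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $u_j=\eps^2(\eps\beta)^j\OPT$ for $j=0,\dots,1/\eps-1$. By the choice of $D$, each $u_j$ satisfies the bounds and the integrality conditions. As $u_{j+1}/\eps=\beta u_j$, a rectangle is medium for at most one $j$. The total area of $\R$ is at most $W\cdot\OPT$, so some $u_j$ works.
\end{proof}

We fix this $u$ for the analysis. The algorithm does not need to know it.

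\subsection{Containers and Next-Fit-Decreasing-Height (NFDH)}

A \emph{container} is a box, say of size $a\times b$, of one of the three kinds below. An area container comes with two integer \emph{limits} $0\le w<a$ and $0\le h<b$.
\begin{center}
\begin{tabular}{llll}
kind & admits $R_i$ if & size of $R_i$ & capacity\\ \hline
\emph{vertical} & $h_i\le b$ & $w_i$ & $a$\\
\emph{horizontal} & $w_i\le a$ & $h_i$ & $b$\\
\emph{area} & $w_i\le w$ and $h_i\le h$ & $w_ih_i$ & $(a-w)(b-h)$
\end{tabular}
\end{center}
To \emph{pack rectangles into containers} means to assign each rectangle to a container that admits it, so that no total size exceeds the capacity. The containers must have disjoint interiors.

\begin{lemma}[cf.~\cite{CGJT80}]\label{lem:nfdh}
The rectangles assigned to a container can be placed inside it without overlap, in polynomial time.
\end{lemma}
\begin{proof}
In a vertical container put them side by side, and in a horizontal one stack them. In an area container use NFDH: take the rectangles by non-increasing height, place them from left to right on a shelf, and open a new shelf on top whenever the next one does not fit. Let $t_1\ge\dots\ge t_r$ be the heights of the shelves. Shelf $j<r$ is filled to a width greater than $a-w$ by rectangles of height at least $t_{j+1}$. Hence $(a-w)(t_2+\dots+t_r)\le(a-w)(b-h)$. Since $t_1\le h$, the shelves have total height at most $b$.
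\end{proof}

\section{A repacking lemma}\label{sec:repack}

In this section we treat packings whose height is a constant integer. Their rectangles are called \emph{tiles}, to distinguish them from the input.

\begin{figure}[t]
\centering
\newcommand{\liftpicture}[1]{%
\draw[fill=black!40] (0,.2) rectangle (1,1.7) (1,0) rectangle (2.5,1.2)
  (3.2,.5) rectangle (4.5,1.4) (4.5,0) rectangle (6,1.8);
\draw[fill=black!70] (2.5,.4) rectangle (3.2,2.6);
\draw[fill=black!12] (2.5,0) rectangle (4.5,.4);
\begin{scope}[shift={(0,#1)}]
\draw[fill=black!40] (0,1.8) rectangle (1.5,3) (1.5,1.7) rectangle (2.5,2.7)
  (3.2,1.4) rectangle (4,2.4) (4,1.8) rectangle (6,2.8);
\draw[fill=black!12] (1,1.2) rectangle (2.5,1.7) (2.5,2.6) rectangle (4,3);
\end{scope}}
\begin{tikzpicture}[x=.62cm,y=.85cm,font=\small]
\liftpicture{0}
\draw[thick] (0,0) rectangle (6,3);
\draw[dashed] (0,1)--(6,1) (0,2)--(6,2);
\node[left] at (0,1) {$m$}; \node[left] at (0,2) {$2m$}; \node[left] at (0,3) {$3m$};
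\node at (3,-.45) {(a)};
\begin{scope}[shift={(8,0)}]
\liftpicture{1}
\draw[thick] (0,0) rectangle (6,4);
\draw[dashed] (0,2)--(6,2);
\node[left] at (0,2) {$2m$}; \node[left] at (0,4) {$4m$};
\node at (3,-.45) {(b)};
\end{scope}
\begin{scope}[shift={(16,0)}]
\draw[fill=black!40] (-.3,.2) rectangle (.3,1.8) (.3,0) rectangle (2.8,1.4)
  (2.8,.3) rectangle (4.3,1.8) (4.3,0) rectangle (5.6,1.2) (5.6,.1) rectangle (6.3,1.5)
  (-.2,2.8) rectangle (.6,3.9) (.6,2.4) rectangle (3.1,3.8)
  (3.1,2.2) rectangle (4.2,3.5) (4.2,2.8) rectangle (6,4);
\draw[thick] (0,0) rectangle (6,4);
\draw[dashed] (0,2)--(6,2);
\draw[very thick,fill=white] (.6,1.4) rectangle (2.8,2.4);
\node at (1.7,1.9) {hole}; \node at (1.55,.7) {$\pi$}; \node at (1.85,3.1) {$\pi$};
\node at (3,-.45) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A packing of height $3m$. Light tiles are short, the others are tall, and the darkest one is long. (b) The packing after the lift. (c) Sketch of a sorted slab with three pinned tiles and no long tile; short tiles are omitted.}
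\label{fig:lift}
\end{figure}

\begin{lemma}[Repacking Lemma]\label{lem:repack}
For every positive integer $m$ there is a number $K(m)$ with the following property. If tiles with integer sides fit in a box of size $W\times 3m$, then they can all be packed into at most $K(m)$ vertical containers inside a box of size $W\times 4m$.
\end{lemma}

\begin{proof}
Start from an integral packing in $[0,W]\times[0,3m]$. A \emph{column} is a box $[x,x+1]\times[0,4m]$, and two regions \emph{meet} if their interiors intersect.

\medskip\noindent\textbf{Step 1: lifting.}
Call a tile \emph{tall} if it is crossed by $y=m$ or by $y=2m$, and \emph{short} otherwise. Short tiles have height at most $m$. A tall tile is \emph{long} if both lines cross it.

Lift by $m$ every tile whose bottom is at height at least $m$. In each column the lifted tiles lie above all the others. So we still have a packing, and
\begin{itemize}
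\item[(A)] every column contains an empty box of size $1\times m$.
\end{itemize}
The line $y=2m$ divides the new packing into two \emph{halves}, and each column into two \emph{half-columns}. Lifted tiles lie in the upper half, so only long tiles meet both halves. Before the lift, the tall tiles that now meet the lower half were all crossed by $y=m$, and those that now meet the upper half were all crossed by $y=2m$. Therefore
\begin{itemize}
\item[(B)] every half-column meets at most one tall tile.
\end{itemize}

The \emph{type} of a tile is its projection on the $y$-axis after the lift. The type tells whether the tile is tall (now crossed by $y=m$ or $y=3m$) and whether it is long (now crossed by $y=2m$). The \emph{pattern} of a column is the set of types of the tiles meeting it. A pattern is \emph{long} if it contains the type of a long tile. Each unit square of a column is empty, starts a tile or continues one, so there are at most $P=3^{4m}$ patterns.

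\medskip\noindent\textbf{Step 2: cutting into slabs.}
Let $\omega_1\ge\omega_2\ge\cdots$ be the widths of the tiles, followed by zeros, and let $c=64mP^2$. By area, $\sum_j\omega_j\le 3mW$. So there is an index $k\le\lceil e^{3mc}\rceil$ with
\begin{equation}\label{eq:k}
k\,\omega_k\le W/c,
\end{equation}
since otherwise $\sum_j\omega_j>\frac Wc\sum_{j\le\lceil e^{3mc}\rceil}\frac1j>3mW$. Put $\omega=\omega_k$. The tiles of index less than $k$ are \emph{wide}. The others are \emph{narrow} and have width at most $\omega$.

Draw vertical lines, called \emph{walls}, through the sides of the box and of all wide tiles. They cut the box into fewer than $2k$ \emph{slabs}. In each slab that contains a whole long tile, add a wall through the left side of the leftmost such tile. Now there are fewer than $4k$ slabs, and
\begin{itemize}
\item[(C)] if a slab contains long tiles, then one of them touches its left wall.
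\end{itemize}
A narrow tall tile is \emph{pinned} if a wall crosses it.

\medskip\noindent\textbf{Step 3: sorting a slab.}
Fix a slab $S$ of width $s$. By (B), in each half at most one pinned tile is crossed by the left wall of $S$, and at most one by the right wall. We split this half of $S$ into three \emph{cells}, possibly empty. The \emph{left} cell consists of the half-columns meeting the former tile, the \emph{right} cell of the other half-columns meeting the latter, and the \emph{middle} cell of the rest. Left and right cells have width at most $\omega$. So at least $s-2\omega$ columns have both halves in middle cells. Let $\pi$ be a most frequent pattern among these columns (any pattern if there are none).

Each half-column inherits the pattern of its whole column. Its \emph{key} is the type of the tall tile it meets, or ``none''. Slice the tiles along the borders of the half-columns. Then permute the half-columns within each cell, together with their contents, so that:
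\begin{enumerate}
\item[(i)] half-columns with equal keys are consecutive, and so are those with equal patterns;
\item[(ii)] in the middle cells the long patterns come first, in the same order in both halves, and $\pi$ comes directly after them unless it is long itself.
\end{enumerate}
These rules are compatible: within a half the pattern determines the key, the key determines whether the pattern is long, and a long pattern has the same key in both halves.

We claim that \emph{each long pattern occupies the same $x$-range in the two middle cells}. A column with a long pattern meets only one tall tile. So either both of its halves lie in middle cells or neither does, and it suffices to show that the two middle cells start at the same place whenever they contain a long pattern. In that case $S$ meets an unpinned long tile, which is wide or contained in $S$. A wide tile spans $S$, and otherwise (C) applies. Either way, the first column of $S$ met an unpinned long tile before sorting. By (B) both left cells are empty, which proves the claim.

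After sorting, the slab looks as follows.
\begin{itemize}
\item \emph{Wide and pinned tiles.} Such a tile meets all half-columns of every cell it meets, so its slices cover the same region as before. This region becomes its container.

\item \emph{Other tall tiles.} Each of them lies in a single slab, within the middle cells. By (i), and by the claim in the case of long tiles, the slices of those of one type in $S$ form a single box. Its width is exactly their total width, so it is a vertical container for all of them, unsliced.

\item \emph{Narrow short tiles.} Each of them lies in one half. In a run of half-columns with the same pattern, their slices form at most $2m$ boxes, one for each type. We call these boxes \emph{blocks}. There are at most $6\cdot P\cdot 2m$ blocks in $S$.

\item \emph{Empty space.} The runs of $\pi$ in the two middle cells both have width at least $(s-2\omega)/P$. By (ii) they start at the same offset within their cells, so their left ends are at most $\omega$ apart. Hence their $x$-ranges overlap in width at least $(s-2\omega)/P-\omega\ge s/P-3\omega$. Each column of the overlap is occupied exactly like an original column of pattern $\pi$. By (A), $S$ contains an empty box of height $m$ and width at least $s/P-3\omega$. We call it the \emph{hole} of $S$, allowing width zero.
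\end{itemize}

\noindent\textbf{Step 4: restoring the narrow short tiles.}
We use the blocks and the holes of all slabs as vertical containers. For each $t$, the blocks of height $t$ have the same total width as the narrow short tiles of height $t$. Line up these tiles, cut the line into pieces whose widths are those of the blocks, and give each block the uncut tiles of its piece. At most one tile per block is cut. As there are at most $48kmP$ blocks, the cut tiles have total width at most $48kmP\omega$.

Put the cut tiles one by one into any hole with enough unused width. Their heights fit because they are short. The holes have total width at least $W/P-12k\omega$. If some tile fitted nowhere, each hole would have less than $\omega$ unused width. By~\eqref{eq:k}, the tiles already placed in holes would then have total width greater than
\[
W/P-16k\omega\;\ge\;(64mP-16)k\omega\;\ge\;48kmP\omega,
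\]
which is impossible. So all tiles are packed. We used $O(mP)$ containers per slab, hence $O(kmP)$ in total, and this is bounded in terms of $m$ alone.
\end{proof}

\section{A structural lemma}\label{sec:structure}

We now return to the input rectangles and prove the following.

\begin{lemma}\label{lem:structure}
The rectangles of $\R$ can be packed into $O_\eps(1)$ containers inside $[0,W]\times[0,(\frac43+45\eps)\OPT]$.
\end{lemma}

Call a box of height $u$ \emph{flat}. We first turn a flat box of low rectangles into containers. Then we use Lemma~\ref{lem:repack} to pack the high rectangles and to gather the low ones in few flat boxes.

\subsection{Low rectangles}

The next lemma is the argument of~\cite{KR00}, phrased for containers.

\begin{lemma}\label{lem:low}
Suppose that some low rectangles fit in a flat box $B$ of width $w$. After discarding some of them, of total area at most $4\eps wu$, the others can be packed into at most $Q/\eps$ containers inside $B$.
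\end{lemma}
\begin{proof}
Call a rectangle \emph{broad} if its width exceeds $\eps w$, and \emph{thin} otherwise. Form a left-aligned stack of the broad rectangles by non-increasing width. By area, its height is at most $u/\eps$. Cut it into slices of height $1$ and, from the bottom, form groups of $\eps u$ consecutive slices (the last may be smaller). Trim each slice to the least width in its group. At most $\eps^{-2}$ widths remain.

Take an integral packing of $B$ and keep only the trimmed slices. Each of its $u$ unit rows holds fewer than $1/\eps$ slices, so the rows show at most $Q$ different multisets of widths. In each row push the slices to the left in order of width, and then make equal rows adjacent. This divides $B$ into at most $Q$ layers. Each layer consists of fewer than $1/\eps$ piles of equal slices, which we declare horizontal containers, and of at most one empty box.

If we stack these containers by non-increasing width, we get exactly the trimmed stack. Superimpose the untrimmed stack, lowered by $\eps u$. Every slice outside the first group lands on a trimmed slice of the previous group, which is at least as wide. Thus every broad rectangle lands inside a container, to which we assign it, with two exceptions that we discard. The rectangles entirely below the containers have total area at most $\eps wu$. The rectangles crossed by the bottom line of a container number at most $Q/\eps$, so they have total area at most $(Q/\eps)\beta uw=\eps wu$.

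The empty boxes have total height at most $u$, and their total area is at least that of the thin rectangles. An empty box of size $a\times b$ with $a>\eps w$ and $b>\beta u$ becomes an area container with limits $\lfloor\eps w\rfloor$ and $\beta u$. Its capacity is at least $ab-\eps wb-\beta uw$. Assign thin rectangles to these containers as long as possible. Each has area at most $\beta uw$. So if one remains, every empty box of size $a\times b$ has received area at least $ab-\eps wb-2\beta uw$; for the boxes we did not use, this quantity is negative. Summing over the boxes, the remaining thin rectangles have area at most $\eps wu+2Q\beta uw\le2\eps wu$. We discard them.
\end{proof}

\subsection{High rectangles}

\begin{lemma}\label{lem:high}
Inside $[0,W]\times[0,(\frac43+4\eps)\OPT]$ there are $O_\eps(1)$ vertical containers and flat boxes, with disjoint interiors, such that the containers hold all high rectangles, and the flat boxes hold all low rectangles except for a set of area at most $\eps W\cdot\OPT$.
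\end{lemma}
\begin{proof}
Stretch an optimal packing vertically by the factor $1+2\eps$. It then lies in $[0,W]\times[0,3mu]$, where $m=\lceil(1+2\eps)\OPT/(3u)\rceil\le D$. The \emph{grid lines} $y=ju$, for integer $j$, cut this region into $3m$ bands of height $u$.

Shorten the stretched copy of each high rectangle $R_i$ as little as possible so that its top and bottom lie on grid lines. The result has height at least $(1+2\eps)h_i-2u\ge h_i$, so $R_i$ fits in it. Call it a \emph{high tile}. In each band, the part not covered by high tiles splits into maximal flat boxes, which we call \emph{gap tiles}.

Place each low rectangle inside its stretched copy, and discard it if a grid line crosses it. At most $2\OPT/u$ grid lines cross a rectangle, so the discarded area is at most $(2\OPT/u)\cdot\beta uW\le\eps W\cdot\OPT$. Every other low rectangle lies in a gap tile.

Apply Lemma~\ref{lem:repack} to the high tiles and the gap tiles, with $u$ as the unit of height, and let each tile carry its contents along. We obtain $K(m)=O_\eps(1)$ vertical containers within height
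\[
4mu\le\tfrac43(1+2\eps)\OPT+4u\le(\tfrac43+4\eps)\OPT .
\]
In each container, stand the tiles side by side on its floor with the gap tiles first. The gap tiles merge into one flat box, and the part of the container to their right is a vertical container for the high rectangles.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Apply Lemma~\ref{lem:high}, and then Lemma~\ref{lem:low} to each flat box. The flat boxes have total area at most $(\frac43+4\eps)W\cdot\OPT\le2W\cdot\OPT$. Hence the medium rectangles and those discarded by the two lemmas have total area at most
\[
(\eps+\eps+8\eps)W\cdot\OPT=10\eps W\cdot\OPT .
\]
Each of them has height at most $u/\eps\le\eps\OPT$. Those wider than $W/2$ fit into a horizontal container of size $W\times20\eps\OPT$. The others fit into an area container of size $W\times21\eps\OPT$ with limits $\lfloor W/2\rfloor$ and $\eps\OPT$. Placing these two containers on top gives total height at most $(\frac43+45\eps)\OPT$.
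\end{proof}

\section{The final algorithm}\label{sec:algo}

We may assume $W\le nN$, since otherwise placing all rectangles side by side is optimal. Also $\OPT\le nN$. Let $L=O_\eps(1)$ be the bound on the number of containers in Lemma~\ref{lem:structure}. A \emph{layout} is a set of at most $L$ containers with disjoint interiors in $[0,W]\times[0,6nN]$. A container is described by its kind and at most six integers, so we can list all layouts in time $(nN)^{O(L)}$.

For each layout we decide whether $\R$ can be packed into its containers. For $i=0,\dots,n$, let $\Lambda_i$ be the set of vectors of container loads that arise from packing $R_1,\dots,R_i$. Then $\Lambda_0=\{0\}$. We obtain $\Lambda_i$ from $\Lambda_{i-1}$ by adding, in every possible way, the size of $R_i$ to the load of a container that admits it and has enough capacity left. All loads are integers between $0$ and $6nNW$, so this takes time $(nN)^{O(L)}$.

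Among the layouts with $\Lambda_n\ne\emptyset$ we take one of least height, trace back an assignment, and place the rectangles by Lemma~\ref{lem:nfdh}. As $\frac43+45\eps\le6$, the containers of Lemma~\ref{lem:structure} form one of the layouts. So the output has height at most $(\frac43+45\eps)\OPT$. Rescaling $\eps$ proves the theorem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, strip packing can be approximated within a factor $\frac43+\eps$ in time $(nN)^{O_\eps(1)}$.
\end{theorem}

As noted in~\cite{GGIK16}, the heights need not be given in unary. Round them up to multiples of $q=\eps h_{\max}/n$, where $h_{\max}=\max_i h_i$. An optimal packing remains feasible if its $j$-th rectangle, in the order of bottom sides, is raised by $(j-1)q$. So the optimum grows by at most $nq\le\eps\OPT$. In units of $q$ all heights are at most $n/\eps$, and the algorithm runs on the rounded instance in time $(nW)^{O_\eps(1)}$.

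\section{Extension to the case with rotations}\label{sec:rot}

Let $\OPT$ now denote the optimum with rotations. If $W>nN$, it is optimal to lay all rectangles side by side on their longer sides, so again we assume $W\le nN$. Orient every rectangle as in an optimal packing and apply Lemma~\ref{lem:structure}. This shows that some layout of height at most $(\frac43+45\eps)\OPT$ holds all rectangles in suitable orientations. To find one, we try both orientations of $R_i$ when computing $\Lambda_i$. Nothing else changes, because the algorithm never classifies the rectangles.

\begin{theorem}\label{thm:rot}
For every fixed $\eps>0$, strip packing with rotations can be approximated within a factor $\frac43+\eps$ in time $(nN)^{O_\eps(1)}$.
\end{theorem}

\section{Conclusions}\label{sec:conc}

The PPT ratio $\frac43+\eps$ follows from one lift, a sorting of half-columns, and standard rounding. We did not optimize the running time: its exponent is triply exponential in a polynomial of $1/\eps$, whereas that of~\cite{JR17} is doubly exponential. Nor does our argument give the ratio $\frac54+\eps$ of~\cite{JR19}, since a lift by one quarter does not separate three rows. The constant $\frac43$ enters only through Lemma~\ref{lem:repack}, however. A short proof of that lemma with heights $4m$ and $5m$ in place of $3m$ and $4m$ would therefore give a short proof of the tight bound.

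\end{document}
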